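# A short proof of the closed discrete selection theorem for $C_k(X)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caruvana and Holshouser proved that the closed discrete selection game on $C_k(X)$ is equivalent to the $k$-cover version of the compact-open game on $X$, as part of three long lists of equivalent conditions. We give a short, self-contained proof of all three lists. The hard step is that $S_1(\mathcal K,\mathcal K)$ prevents One from having a winning strategy in $G_1(\mathcal K,\mathcal K)$. It was previously deduced, through hyperspaces, from Pawlikowski's theorem, whose proof in turn rests on the Menger game. We prove it directly, with no auxiliary space or game. The same argument proves Pawlikowski's theorem.

## 1. The theorem

Let $X$ be a nonempty Tychonoff space, and let $\mathbb K(X)$ be its space of nonempty compact subsets with the Vietoris topology. The space $C_k(X)$ of continuous real functions has the basic open sets
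$$[f;K,\varepsilon]=\{g:\|g-f\|_K<\varepsilon\},\qquad \text{where } \|h\|_K=\max_{x\in K}|h(x)|,\quad K\in\mathbb K(X).$$
A *$k$-cover* is a family of proper open subsets of $X$ such that every compact set lies in one of them. A space is *hemicompact* if it has compact subsets $K_0,K_1,\dots$ such that every compact set lies in some $K_n$.

In round $n\in\omega$ of each game below, One plays a set and Two picks an element of it. The sequence of Two's picks is the *outcome*, and it decides the winner. A player who cannot move loses. A strategy for One is *predetermined* if it depends only on $n$. A strategy for Two is *Markov* if it depends only on $n$ and One's current move.

| Game | One plays | One wins if |
|---|---|---|
| $\mathsf{KO}$ (compact-open) | the family $\mathscr N(K)$ of proper open sets containing some chosen $K\in\mathbb K(X)$ | $\{U_n:n\in\omega\}$ is a $k$-cover |
| $\mathsf{Gru}$ (clustering) | an open neighbourhood of $\mathbf 0$ in $C_k(X)$ | $\mathbf 0\in\overline{\{f_n:n\in\omega\}}$ |
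| $\mathsf{CL}$ (closure) | a nonempty open subset of $C_k(X)$ | $\mathbf 0\in\overline{\{f_n:n\in\omega\}}$ |
| $\mathsf{CD}$ (closed discrete) | a nonempty open subset of $C_k(X)$ | $\{f_n:n\in\omega\}$ is not closed discrete |
| $\mathsf W$ (Gruenhage) | an open neighbourhood of $\mathbf 0$ in $C_k(X)$ | $f_n\to\mathbf 0$ |

In $G_1(\mathcal A,\mathcal B)$, One plays members of $\mathcal A$, and Two wins if the set of his picks belongs to $\mathcal B$. The principle $S_1(\mathcal A,\mathcal B)$ says that from any sequence $A_n\in\mathcal A$ one can select $a_n\in A_n$ with $\{a_n:n\in\omega\}\in\mathcal B$. Equivalently, One has no winning predetermined strategy in $G_1(\mathcal A,\mathcal B)$.

Let $\mathcal K$ be the collection of $k$-covers, $\Omega_{\mathbf 0}$ the collection of subsets of $C_k(X)$ with $\mathbf 0$ in their closure, and $\mathcal D$ the collection of dense subsets of $C_k(X)$. Put
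$$\mathsf{KO}^*=G_1(\mathcal K,\mathcal K),\qquad \mathsf{Gru}^*=G_1(\Omega_{\mathbf 0},\Omega_{\mathbf 0}),\qquad \mathsf{CL}^*=G_1(\mathcal D,\Omega_{\mathbf 0}).$$

**Theorem** (Caruvana–Holshouser [2, 4]). *Let $G$ be any of $\mathsf{KO},\mathsf{Gru},\mathsf{CL},\mathsf{CD}$, and let $H$ be any of $\mathsf{KO}^*,\mathsf{Gru}^*,\mathsf{CL}^*$. Within each list below, all statements are equivalent, over all choices of $G$ and $H$.*

**List 1.**
- *One has a winning predetermined strategy in $G$.*
- *One has a winning predetermined strategy in $\mathsf W$.*
- *Two has a winning Markov strategy in $H$.*
- *$X$ is hemicompact.*
- *$\mathbb K(X)$ is hemicompact.*
- *$\mathbb K(X)$ is $\sigma$-compact.*
- *$C_k(X)$ is metrizable.*
- *$C_k(X)$ is first countable.*

**List 2.**
- *One has a winning strategy in $G$.*
- *One has a winning strategy in $\mathsf W$.*
- *Two has a winning strategy in $H$.*

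**List 3.**
- *Two has a winning strategy in $G$.*
- *Two has a winning Markov strategy in $G$.*
- *One has a winning strategy in $H$.*
- *One has a winning predetermined strategy in $H$; that is, the corresponding principle $S_1$ fails.*

These are the three lists of [2, §§3.2–3.3], with two points of notation made explicit. First, the members of $\mathscr N(K)$ must be proper, as in [5], since otherwise Two wins $\mathsf{KO}$ by picking $X$. Second, [2] defines the closure game as $\mathsf{CL}$ but displays the formula for $\mathsf{Gru}$ in its theorems, and its third list omits a negation sign from that formula. We prove the statements for both games.

## 2. Previous proofs and what is new

The corresponding results for $C_p(X)$ are due to Tkachuk [18] and to Clontz and Holshouser [7]. The proof for $C_k(X)$ in [2] combines many separate strategy constructions with results of Clontz [6], Clontz–Holshouser [7] and Kočinac [10]. The strategy constructions were later unified by a translation theorem [3].

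The real difficulty is in List 3, which contains the implication
$$S_1(\mathcal K,\mathcal K)\ \Longrightarrow\ \text{One has no winning strategy in }G_1(\mathcal K,\mathcal K).\tag{P}$$
The original proof of (P) was flawed, as the corrected version of [2] records. It was repaired in [4] by passing to hyperspaces and applying Pawlikowski's theorem [15], the analogue of (P) for ordinary open covers.

The simplest earlier proof of Pawlikowski's theorem that I know is by Szewczak and Tsaban [17]. It has four stages:

1. Prove Hurewicz's theorem on the Menger game, using a normal form for strategies and an induction on "tail covers".
2. Strengthen that theorem by playing on $X\times\mathbb N$.
3. Convert the given strategy into an auxiliary strategy in the Menger game, and defeat it.
4. Reduce finite selections to single selections, using an intersection lemma of Pawlikowski.

The recent lattice version [12] follows the same route, and the version for convergence spaces [13] reduces to the classical theorem.

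**What is new is the proof of Lemma 1 below.** It gives (P) without the hyperspace transfer and without stages 1–3. We make one selection that serves all positions of One's strategy, and then thin it out so that Two can follow it along a single play. Thus the whole Theorem is proved without quoting any result about games or selection principles.

The individual devices have precedents. Scheepers enumerates all positions in his treatment of the Hurewicz game [16, Theorem 27]. Common refinements and the intersection trick occur in [15, 17]. Passing to nonadjacent intervals is familiar from the theory of selective ultrafilters (cf. [11]).

Section 4 consists of known ideas, credited there. They are arranged so that one cycle of four translations serves all three lists.

## 3. The main lemma

Let $\mathcal F$ be any nonempty family of subsets of a topological space. In this section, a *cover* is a family of proper open sets such that every $F\in\mathcal F$ lies in one of them. Let $\mathcal O_{\mathcal F}$ be the collection of covers.

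**Lemma 1.** *If $S_1(\mathcal O_{\mathcal F},\mathcal O_{\mathcal F})$ holds, then One has no winning strategy in $G_1(\mathcal O_{\mathcal F},\mathcal O_{\mathcal F})$.*

*Proof.* Fix a strategy for One. By $S_1$ applied to constant sequences, every cover has a countable subcover. Restricting Two's options, we may therefore assume that the strategy plays countable covers. There are then only countably many positions at which Two is to move. Number them $0,1,2,\dots$, with $0$ the initial one, and let $\mathcal U_p$ be the cover offered at position $p$.

*Select.* For each $n$, the sets $U_0\cap\dots\cap U_n$ with $U_p\in\mathcal U_p$ form a cover. Select a member $V_n$ of it so that every $F\in\mathcal F$ lies in $V_n$ for infinitely many $n$. To do this, split $\omega$ into infinitely many infinite sets and apply $S_1$ on each.

At any position $p\le n$, Two now has a move containing $V_n$. Fix such a move, and let $p*n$ be the position to which it leads. Partition $\omega$ into consecutive nonempty finite intervals $I_0,I_1,\dots$, taking each $I_{j+1}$ so long that
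$$p*n\le\max I_{j+1}\qquad\text{whenever } p\le n\in I_j.\tag{1}$$

*Thin out.* For each $r\in\omega$, consider the intersections of $3r+1$ sets $V_n$ whose indices lie in pairwise different intervals. They form a cover, since every $F$ lies in $V_n$ for infinitely many $n$. By $S_1$, select one such intersection $W_r$ for each $r$ so that $\{W_r:r\in\omega\}$ is a cover.

Recursively choose $n_r$ among the $3r+1$ indices of $W_r$ so that no two chosen indices lie in equal or adjacent intervals. This is possible because the $r$ earlier choices forbid at most $3r$ intervals. List the chosen indices in increasing order as $m_0<m_1<\cdots$. Since $V_{n_r}\supseteq W_r$, the family $\{V_{m_i}:i\in\omega\}$ is a cover.

*Play.* Let Two move through the positions
$$p_0=0,\qquad p_{i+1}=p_i*m_i.$$
These are defined because $p_i\le m_i$ for all $i$. Indeed, $p_0\le m_0$, and if $p_i\le m_i\in I_j$, then (1) and nonadjacency give $p_{i+1}\le\max I_{j+1}<m_{i+1}$. Two's move in round $i$ contains $V_{m_i}$. So his moves form a cover, and he wins. ∎

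Taking $\mathcal F$ to be the compact sets gives (P). Taking the singletons gives Pawlikowski's theorem.

## 4. Comparing the games

In this section $X$ is not compact, so every $\mathscr N(K)$ is nonempty.

### Duality

Let $G$ be a game in which One's moves form a nonempty family $\mathcal A$ of nonempty subsets of a set $E$. Define $G^*$ as follows. One plays subsets of $E$ that meet every member of $\mathcal A$, and Two wins exactly those outcomes that One wins in $G$.

This agrees with the notation of Section 1. A family of proper open sets meets every $\mathscr N(K)$ exactly when it is a $k$-cover. A subset of $C_k(X)$ meets every neighbourhood of $\mathbf 0$ exactly when it belongs to $\Omega_{\mathbf 0}$, and it meets every nonempty open set exactly when it is dense.

The next argument is Galvin's [8], in a general form due to Clontz [6].

**Lemma 2.** *Let $(P,Q)$ be $(G,G^*)$ or $(G^*,G)$. One has a winning strategy in $P$ if and only if Two has one in $Q$. One has a winning predetermined strategy in $P$ if and only if Two has a winning Markov strategy in $Q$.*

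*Proof.* Let $\sigma$ be winning for One in $P$. Every move of One in $P$ meets every move of One in $Q$. So in $Q$, Two can always pick a point that also lies in the set prescribed by $\sigma$ after his earlier picks. The outcome is then an outcome of $\sigma$, so Two wins $Q$. If $\sigma$ is predetermined, this strategy is Markov.

For the converse, observe that *if a function $c$ picks a point from each move of One in $Q$, then its range contains a move of One in $P$.* If $Q=G$, the range meets every member of $\mathcal A$, so it is itself such a move. If $Q=G^*$ and the range contained no member of $\mathcal A$, its complement would be a move in $G^*$. Then $c$ would pick a point outside its own range, which is absurd.

Now let $\tau$ be winning for Two in $Q$. While playing $P$, One keeps an auxiliary play of $Q$. In each round, the replies of $\tau$ to the possible next moves in that play define a function $c$ as above, and One plays a subset of its range. Two's pick is the reply of $\tau$ to some move, which One appends to the auxiliary play. The two plays have the same outcome, so One wins $P$. If $\tau$ is Markov, then $c$ depends only on the round, so One's strategy is predetermined. ∎

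### A cycle of translations

Following the method of [3], write $P\to Q$ if, for each round $n$ and each move $A$ of One in $P$, we can specify

- a move $A'$ of One in $Q$, and
- a map $A'\to A$ that translates Two's picks back,

so that One wins the play of $Q$ whenever she wins the translated play of $P$.

In this situation, winning strategies for One pass from $P$ to $Q$: she plays $A'$ in place of $A$ and feeds the translated picks to her strategy. Winning strategies for Two pass from $Q$ to $P$: he answers $A$ with the translation of his answer to $A'$. The translation depends only on $n$ and $A$, so predetermined strategies remain predetermined and Markov strategies remain Markov.

The constructions in the next proof are the standard ones from [2, 7, 18].

**Lemma 3.** $\mathsf{KO}\to\mathsf{Gru}\to\mathsf{CL}\to\mathsf{CD}\to\mathsf{KO}$.

*Proof.* **$\mathsf{KO}\to\mathsf{Gru}$.** For each compact $K$, fix a point $x_K\notin K$. In round $n$, replace $\mathscr N(K)$ by $[\mathbf 0;K,2^{-n}]$, and translate a pick $f_n$ into
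$$U_n=\{x:|f_n(x)|<2^{-n}\}\setminus\{x_K\}\in\mathscr N(K).$$
Suppose the $U_n$ form a $k$-cover, and let $L\in\mathbb K(X)$ and $N\in\omega$. For each $i<N$, add to $L$ a point outside $U_i$. The resulting compact set lies in some $U_n$, necessarily with $n\ge N$. Thus $\|f_n\|_L<2^{-N}$. Hence $\mathbf 0\in\overline{\{f_n:n\in\omega\}}$.

**$\mathsf{Gru}\to\mathsf{CL}$.** Leave moves and picks unchanged.

**$\mathsf{CL}\to\mathsf{CD}$.** Replace $O$ by the open set $O\setminus\{\mathbf 0\}$, which is nonempty because $\mathbf 0$ is not isolated. Leave picks unchanged. A set that omits $\mathbf 0$ but has $\mathbf 0$ in its closure is not closed.

**$\mathsf{CD}\to\mathsf{KO}$.** Given $O$ in round $n$, choose $[f;K,\varepsilon]\subseteq O$ and replace $O$ by $\mathscr N(K)$. Given a pick $U_n\in\mathscr N(K)$, choose a continuous $h:X\to[0,1]$ equal to $0$ on $K$ and to $1$ off $U_n$. This is possible because $K$ is compact and $X$ is Tychonoff. Translate $U_n$ into
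$$g_n=(1-h)f+nh.$$
Then $g_n=f$ on $K$, so $g_n\in O$. Also $g_n=n$ off $U_n$.

Suppose the $U_n$ do not form a $k$-cover. Then some compact $L$ lies in no $U_n$, so $\|g_n\|_L\ge n$ for all $n$. For every $g\in C_k(X)$, the neighbourhood $[g;L,1]$ therefore contains $g_n$ for only finitely many $n$. Since $C_k(X)$ is Hausdorff, $\{g_n:n\in\omega\}$ is closed and discrete. ∎

### From clustering to convergence

The following subsequence argument is Gruenhage's [9].

**Lemma 4.** *One has a winning strategy in $\mathsf{Gru}$ if and only if she has one in $\mathsf W$. The same holds for predetermined strategies.*

*Proof.* A strategy that wins $\mathsf W$ also wins $\mathsf{Gru}$. Conversely, let $\sigma$ win $\mathsf{Gru}$, and regard it as defined on all finite sequences of functions. After the picks $f_0,\dots,f_{n-1}$, let One play the finite intersection
$$\bigcap\{\sigma(s): s\text{ is a possibly empty subsequence of }(f_0,\dots,f_{n-1})\}.$$
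Every infinite subsequence of the outcome is then an outcome of $\sigma$, so it has $\mathbf 0$ in its closure. Hence no neighbourhood of $\mathbf 0$ omits infinitely many terms, and $f_n\to\mathbf 0$. If $\sigma(s)$ depends only on the length of $s$, the intersection depends only on $n$. ∎

## 5. Proof of the Theorem

For the two statements about $\mathbb K(X)$ we use two standard facts [14]:

- If $K\subseteq X$ is compact, then $\{L\in\mathbb K(X):L\subseteq K\}$ is compact.
- If $\mathcal C\subseteq\mathbb K(X)$ is compact, then $\bigcup\mathcal C$ is compact.

**The compact case.** Suppose $X$ is compact. Then $\mathbb K(X)$ is compact and $C_k(X)$ is a nonzero normed space. One wins $\mathsf{KO}$ by choosing $K=X$, and she has no move in $\mathsf{KO}^*$. She wins $\mathsf W$, $\mathsf{Gru}$ and $\mathsf{CL}$ by playing the balls of radius $2^{-n}$ about $\mathbf 0$, and she wins $\mathsf{CD}$ by playing these balls with $\mathbf 0$ removed. Two wins $\mathsf{Gru}^*$ and $\mathsf{CL}^*$ by picking a function of norm less than $2^{-n}$ in round $n$. So all statements in Lists 1 and 2 are true, and all those in List 3 are false.

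From now on $X$ is not compact. By Lemma 3, the existence of each of the four kinds of winning strategy in $G$ is independent of the choice of $G$. By Lemma 2, the same holds for $H$.

**List 2.** This follows from Lemmas 2 and 4.

**List 3.** By Lemma 2, the first and third statements are equivalent to One having a winning strategy in $G_1(\mathcal K,\mathcal K)$. The second and fourth are equivalent to her having a winning predetermined strategy there, that is, to the failure of $S_1(\mathcal K,\mathcal K)$. These two conditions are equivalent by Lemma 1.

**List 1.** The three statements about games are equivalent by Lemmas 2 and 4. We connect them to the others, including the classical equivalences of Arens [1].

Suppose the predetermined moves $\mathscr N(K_0),\mathscr N(K_1),\dots$ win $\mathsf{KO}$. If a compact $L$ lay in no $K_n$, Two would win by picking $X\setminus\{x_n\}$ with $x_n\in L\setminus K_n$. So $X$ is hemicompact.

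If $(K_n)$ witnesses hemicompactness, the countably many seminorms $\|\cdot\|_{K_n}$ generate the Hausdorff topology of $C_k(X)$. So $C_k(X)$ is metrizable, and hence first countable. If $C_k(X)$ is first countable, listing a countable open base at $\mathbf 0$ is a winning predetermined strategy in $\mathsf{Gru}$. This closes the cycle.

Finally, suppose $(K_n)$ witnesses hemicompactness of $X$. The compact sets $\{L\in\mathbb K(X):L\subseteq K_n\}$ witness hemicompactness of $\mathbb K(X)$, because the union of any compact $\mathcal C\subseteq\mathbb K(X)$ lies in some $K_n$. Hemicompact spaces are $\sigma$-compact. And if $\mathbb K(X)=\bigcup_n\mathcal C_n$ with each $\mathcal C_n$ compact, then the compact sets $\bigcup\mathcal C_n$ witness hemicompactness of $X$. ∎

**Remark.** Lemma 1 also restores a more general equivalence that was withdrawn in the corrected version of [2]. Let $\mathcal O(X,\mathcal A)$ be the collection of covers of $X$ by proper open sets such that each $A\in\mathcal A$ lies in some member. Suppose every member of $\mathcal A$ lies in a member of $\mathcal B$. Then One has a winning strategy in $G_1(\mathcal O(X,\mathcal A),\mathcal O(X,\mathcal B))$ if and only if she has a winning predetermined one.

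Indeed, $\mathcal O(X,\mathcal B)\subseteq\mathcal O(X,\mathcal A)$. If she has no winning predetermined strategy, then $S_1$ applied to constant sequences gives the reverse inclusion. Now apply Lemma 1, with $\mathcal F$ consisting of the members of $\mathcal B$ and the singletons.
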